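# Pointed Hopf Algebras with Abelian Coradical, Jordan Blocks and Cartan Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Nichols algebras of Yetter–Drinfeld modules over an abelian group when the action is not semisimple. To a large class of such modules we attach a graded Lie superalgebra, and we compute the Hilbert series of the Nichols algebra from it, in any characteristic. In characteristic 0 we deduce the classification of the Nichols algebras of finite Gelfand–Kirillov dimension over abelian groups, provided that no non-diagonal component has self-braiding $-1$. The non-diagonal examples are governed by an arbitrary semisimple Lie algebra and finitely many of its irreducible representations. In the previously known examples this Lie algebra is a sum of copies of $\mathfrak{sl}_2$. In characteristic $p>3$ the same data give new finite dimensional pointed Hopf algebras for every root system.

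## §1. Introduction

Let $\Bbbk$ be an algebraically closed field, $\Gamma$ an abelian group and $V$ a finite dimensional Yetter–Drinfeld module over $\Gamma$. The classification of pointed Hopf algebras with group $\Gamma$ begins with the question of when the Nichols algebra $\mathfrak B(V)$ has finite dimension, or finite Gelfand–Kirillov dimension.

If $\Gamma$ acts semisimply, the braiding is diagonal. Andruskiewitsch and Schneider [AS] connected this case with Cartan matrices, and in characteristic 0 it is now settled [H1], [H2], [AAH2], [AG]. The action need not be semisimple when $\Gamma$ is infinite, or when $\operatorname{char}\Bbbk$ divides its order. This paper shows that Cartan matrices govern that case as well.

Decompose $V=\bigoplus_i V_i$, where $V_i$ is homogeneous of some degree $g_i\in\Gamma$ and is a generalized eigenspace for $\Gamma$. Then $g_k$ acts on $V_i$ by $q_{ki}u_{ki}$, with $q_{ki}\in\Bbbk^\times$ and $u_{ki}$ unipotent. The braiding is
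$$c(v\otimes w)=g_k\cdot w\otimes v,\qquad v\in V_k .$$
We call $q_{ii}$ the *self-braiding* of $V_i$, and we call $V_i$ *diagonal* if $u_{ki}=1$ for all $k$. A diagonal component is a sum of lines, called *points*. A *block* is a component of dimension 2 with $u_{ii}\neq1$. To *twist* $V$ is to change the $q_{ki}$ without changing the $q_{ii}$ or the products $q_{ki}q_{ik}$.

**Definition.** Consider the following data.

- A finite set $I$, with a parity $|i|\in\mathbb Z/2$ and non-zero finite dimensional spaces $X_i,Y_i$ for each $i\in I$. Put $X=\bigoplus X_i$, $Y=\bigoplus Y_i$ and $\mathcal N=\bigoplus_i\operatorname{Hom}(Y_i,X_i)$. In positive characteristic all parities are taken to be 0.
- A second finite set $J$, whose elements are even, and scalars $q_{jl}\in\Bbbk^\times$ for $j,l\in J$.
- Elements $\alpha_k\in\mathcal N$, for $k\in I\sqcup J$.

Let $V=X\oplus Y\oplus\bigoplus_{j\in J}\Bbbk z_j$, where $X_i\oplus Y_i$ has degree $g_i$ and $z_j$ has degree $g_j$. For $x\in X_i$ and $y\in Y_i$ set
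$$g_k\cdot x=(-1)^{|k||i|}x,\qquad g_k\cdot y=(-1)^{|k||i|}\bigl(y+\alpha_k(y)\bigr).\tag{1.1}$$
Set also $g_i\cdot z_l=z_l$ for $i\in I$, and $g_j\cdot z_l=q_{jl}z_l$ for $j\in J$. We say that $V$ is *of Jordan type*.

In Section 3 we attach to these data a graded Lie superalgebra $\mathfrak a=\mathfrak a_-\oplus\mathfrak h\oplus\mathfrak a_+$, with $\mathfrak a_1=Y$, $\mathfrak a_{-1}=X^*$ and $\mathfrak h^*=\mathcal N$. It has a simple graded module $L(\mu)$ of lowest weight $\mu$ for each $\mu\in\mathcal N$. We give $L=\bigoplus_{j\in J}L(\alpha_j)$ the diagonal braiding
$$c(m\otimes m')=(-1)^{|m||m'|}q_{jl}\;m'\otimes m,\qquad m\in L(\alpha_j),\ m'\in L(\alpha_l),\tag{1.2}$$
and we grade it so that the lowest weight vectors have degree 1.

In characteristic 0, put $\mathfrak n^\pm=\mathfrak a_\pm$ and let $U$ denote the enveloping algebra. In characteristic $p$, let $\mathfrak n^\pm$ be the restricted closure of $\mathfrak a_\pm$ (see Section 3) and let $U$ denote the restricted enveloping algebra. Both $U(\mathfrak n^\pm)$ are graded with their generators in degree 1. We write $\mathcal H$ for Hilbert series.

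**Theorem 1.1.** *Let $V$ be of Jordan type. Then*
$$\mathcal H_{\mathfrak B(V)}=\mathcal H_{U(\mathfrak n^+)}\,\mathcal H_{U(\mathfrak n^-)}\,\mathcal H_{\mathfrak B(L)} .$$
*In characteristic 0, $\operatorname{GKdim}\mathfrak B(V)$ is finite if and only if $\mathfrak a$ and $L$ are finite dimensional and $\mathfrak B(L)$ has a finite root system. In that case*
$$\operatorname{GKdim}\mathfrak B(V)=\dim(\mathfrak a_+)_{\bar0}+\dim(\mathfrak a_-)_{\bar0}+\operatorname{GKdim}\mathfrak B(L).$$

The most important case is that of even blocks. Let $A=(a_{ik})_{i,k\in I}$ be a matrix with $a_{ii}=2$. Let $\lambda=(\lambda_j)_{j\in J}$ be a family of weights, that is, of vectors $\lambda_j=(\lambda_j(h_i))_{i\in I}$. We denote by $V(A,\lambda,\mathbf q)$ the module of Jordan type with all parities 0, with $X_i=\Bbbk x_i$ and $Y_i=\Bbbk y_i$, and with
$$g_k\cdot y_i=y_i+a_{ik}x_i\quad(k\in I),\qquad g_j\cdot y_i=y_i-\lambda_j(h_i)x_i\quad(j\in J).\tag{1.3}$$
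Here $L=\bigoplus_jL(-\lambda_j)$. If $A$ is a Cartan matrix of finite type, possibly decomposable or empty, $\Phi^+$ denotes its set of positive roots. Our main result is the following classification.

**Theorem 1.2.** *Let $\operatorname{char}\Bbbk=0$, and let $V$ be a finite dimensional Yetter–Drinfeld module over an abelian group. Assume that no non-diagonal component has self-braiding $-1$. Then $\operatorname{GKdim}\mathfrak B(V)<\infty$ if and only if the braiding of $V$ is a twist of that of some $V(A,\lambda,\mathbf q)$ in which*

*(a) $A$ is a Cartan matrix of finite type;*

*(b) each $\lambda_j$ is dominant integral;*

*(c) the diagonal braiding (1.2) has a finite root system, that is, its connected components are points or appear in the list of* [H2].

*In that case $\operatorname{GKdim}\mathfrak B(V)=2|\Phi^+|+\operatorname{GKdim}\mathfrak B(L)$.*

The hypothesis holds whenever each $q_{ii}$ has odd or infinite order, which is the analogue of the standing assumption of [AS]. It also holds whenever $\mathfrak B(V)$ is a domain.

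**Corollary 1.3.** *Let $\operatorname{char}\Bbbk=0$ and let $\Gamma$ act unipotently on $V$. Then $\operatorname{GKdim}\mathfrak B(V)<\infty$ if and only if $V$ arises by (1.3), with all $q_{jl}=1$, from a semisimple Lie algebra $\mathfrak g$ and a finite dimensional $\mathfrak g$-module $L$. Then*
$$\operatorname{GKdim}\mathfrak B(V)=\dim\mathfrak g-\operatorname{rank}\mathfrak g+\dim L .$$

The closest earlier work is the memoir of Andruskiewitsch, Angiono and Heckenberger [AAH1] on sums of blocks and points. Their Jordan, Laistrygonian and Poseidon algebras with even blocks correspond to $\mathfrak g=\mathfrak{sl}_2\oplus\dots\oplus\mathfrak{sl}_2$, and their "ghosts" are the numbers $\lambda_j(h_i)$. A relation between the Jordan plane and $\mathfrak{sl}_2$ also appears in [AP].

On one point we disagree with [AAH1]. Its classification, as we recall it, allows no interaction between two blocks. But take $A$ of type $A_2$ and $J=\emptyset$. Then $V$ is a sum of two interacting blocks, and
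$$\mathcal H_{\mathfrak B(V)}=(1-t)^{-4}(1-t^2)^{-2}.$$
So every $A$ with a non-zero entry off the diagonal gives examples outside that classification. We have not located the source of the discrepancy, and the Appendix therefore gives a short independent proof that these algebras have finite GK dimension. The only result of [AAH1] used below concerns a single block.

In positive characteristic we obtain finite dimensional algebras.

**Theorem 1.4.** *Let $\operatorname{char}\Bbbk=p>0$.*

*(1) Let $V$ be of Jordan type. Then $\mathfrak B(V)$ is finite dimensional if and only if $\mathfrak a$ and $\mathfrak B(L)$ are. If all $q_{jl}=1$, this happens if and only if $\mathfrak a$ is finite dimensional.*

*(2) Let $p>3$, let $A$ be a Cartan matrix of finite type and let $\lambda$ be arbitrary. Then $L$ is finite dimensional, and*
$$\dim\mathfrak B(V(A,\lambda,\mathbf q))=p^{2|\Phi^+|}\dim\mathfrak B(L).$$
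*If all $q_{jl}=1$, this number is $p^{2|\Phi^+|+\dim L}$.*

Part (1) applies to every Yetter–Drinfeld module over an elementary abelian $p$-group that is killed by the square of the augmentation ideal. Part (2) gives, by bosonization, a pointed Hopf algebra of dimension $p^{\dim\mathfrak g}$ with group $(\mathbb Z/p)^{\operatorname{rank}\mathfrak g}$ for every semisimple type $\mathfrak g$. For $\mathfrak{sl}_2$ this is the example of [CLW]. Examples with sums of copies of $\mathfrak{sl}_2$ and with points were found in [AAH3].

We do not classify the modules having a non-diagonal component of self-braiding $-1$. Theorem 1.1 does apply to many of them: every finite dimensional contragredient Lie superalgebra gives a Nichols algebra of finite GK dimension. Its isotropic simple roots give "pale" components in the sense of [AAH1] and [AAM].

Section 2 collects the reductions we need, and Section 3 constructs $\mathfrak a$. Theorem 1.1 is proved in Section 4, Theorem 1.2 in Section 5 and Theorem 1.4 in Section 6. Our general reference for Nichols algebras is [HS].

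## §2. Twisting and filtrations

Recall that $\dim\mathfrak B(V)_d$ is the rank of the quantum symmetrizer on $V^{\otimes d}$. It depends only on the braiding, so we may change $\Gamma$ whenever convenient. The decomposition of $V$ into components gives a multigrading of $\mathfrak B(V)$, and we write $\epsilon_i$ for the multidegree of $V_i$.

The three lemmas of this section are standard; compare [AS], [AS2], [AAH1].

**Lemma 2.1.** *Twisting does not change the Hilbert series of $\mathfrak B(V)$.*

*Proof.* If $(q'_{ik})$ is a twist of $(q_{ik})$, choose scalars with $\sigma(k,i)/\sigma(i,k)=q'_{ik}/q_{ik}$. The operator acting on $V_{i_1}\otimes\dots\otimes V_{i_d}$ by $\prod_{a<b}\sigma(i_a,i_b)$ intertwines the two representations of the braid group. ∎

**Lemma 2.2.** *Let $V'$ be a subquotient of $V$, or the graded module associated with a filtration of $V$ by Yetter–Drinfeld submodules. Then $\operatorname{GKdim}\mathfrak B(V')\le\operatorname{GKdim}\mathfrak B(V)$.*

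*Proof.* The symmetrizer preserves the induced filtration of $V^{\otimes d}$, and the rank of its associated graded map is at most its rank. A subquotient is a direct summand of some associated graded module. ∎

Let $V^{\rm d}$ be the diagonal module associated with a full flag of submodules compatible with the components.

**Lemma 2.3.** *Suppose that $\dim\mathfrak B(V)_\beta>\dim\mathfrak B(V^{\rm d})_\beta$, and that equality holds in all smaller multidegrees. Let $w$ be a point with the degree and the character of a monomial of multidegree $\beta$ in $V^{\rm d}$. Then*
$$\operatorname{GKdim}\mathfrak B(V^{\rm d}\oplus\Bbbk w)\le\operatorname{GKdim}\mathfrak B(V).$$

*Proof.* The flag induces a Hopf algebra filtration of $\mathfrak B(V)$. The associated graded algebra $R$ is generated by $V^{\rm d}$ and maps onto $\mathfrak B(V^{\rm d})$. The multidegree $\beta$ is minimal in the kernel, so $R_\beta$ contains a non-zero primitive element $w$.

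Filter the subalgebra generated by $V^{\rm d}$ and $w$ by word length in these generators. Its associated graded algebra maps onto $\mathfrak B(V^{\rm d}\oplus\Bbbk w)$. ∎

In the Dynkin diagram of a diagonal braiding, the vertex $i$ has label $q_{ii}$. Two vertices are joined by an edge labelled $q_{ik}q_{ki}$ when this scalar is not 1. We shall use the following known results, in which $\omega$ is a primitive cube root of 1.

**Theorem 2.4.** *Let $\operatorname{char}\Bbbk=0$. A Nichols algebra of diagonal type has finite GK dimension if and only if its root system is finite* ([AG]; *see* [AAH2] *for rank 2*). *The diagram of a finite root system satisfies the following conditions* ([H1], [H2]).

*(a) A vertex labelled 1 is isolated.*

*(b) If two vertices are labelled $q$ and their product $q_{ik}q_{ki}$ is $q^2$, then $q^2=1$ or $q^3=1$.*

*(c) Let two vertices labelled $\omega$ be joined by an edge labelled $\omega^2$. If both are joined to a third vertex by edges with the same label $e$, then $e=\omega^2$ and the third vertex is labelled $-1$.*

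*(d) No edge labelled $\omega$ joins vertices labelled $-1$ and $-\omega^2$.*

Item (c) is read from the rank 3 table in [H2]. For (d), reflection at the vertex $-1$ produces a diagram that violates (a).

## §3. Contragredient Lie superalgebras

We keep the notation of the Definition. The construction of this section is that of Kac [K1], carried out inside an algebra of operators.

Let $\mathfrak h=\bigoplus_iX_i^*\otimes Y_i$. We identify $\mathcal N$ with $\mathfrak h^*$ by $\mu(f\otimes y)=f(\mu(y))$. The spaces $Y_i$ and $X_i^*$ have parity $|i|$.

For $\mu\in\mathcal N$, let $M(\mu)$ be the free $T(Y)$-module on an even generator $m_\mu$. It is graded by $\mathbb N^I$. If $y_a\in Y_{i_a}$, the vector $y_1\cdots y_dm_\mu$ has *weight* $\mu+\alpha_{i_1}+\dots+\alpha_{i_d}$. An element $f\in X_k^*$ acts by $f\,m_\mu=0$ and
$$f(ym)=(-1)^{|k||i|}\,y\,(fm)-f(\nu(y))\,m,\qquad y\in Y_i,\ m\text{ of weight }\nu .\tag{3.1}$$
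Let $L(\mu)$ be the quotient of $M(\mu)$ by the largest graded subspace that lies in positive degrees and is stable under $Y$ and $X^*$.

We define $\mathfrak a$ as the Lie superalgebra of operators on $\bigoplus_{\mu\in\mathcal N}L(\mu)$ generated by $Y$ and $X^*$. An element $h\in\mathfrak h$ acts on vectors of weight $\nu$ by $\nu(h)$, and this action of $\mathfrak h$ is faithful. For $y\in Y_i$ and $f\in X_k^*$ we have
$$[f,y]=-\delta_{ik}\,f\otimes y,\qquad [h,y]=\alpha_i(h)y,\qquad [h,f]=-\alpha_k(h)f .\tag{3.2}$$
Hence $\mathfrak a=\mathfrak a_-\oplus\mathfrak h\oplus\mathfrak a_+$, where $\mathfrak a_+$ is generated by $Y$ and $\mathfrak a_-$ by $X^*$. In characteristic $p$, we let $\mathfrak n^\pm$ be the restricted Lie algebra of operators generated by $\mathfrak a_\pm$.

**Lemma 3.1.** *No non-zero graded ideal of $\mathfrak a$ meets $\mathfrak h$ trivially.*

*Proof.* The positive and negative parts $\mathfrak r_\pm$ of such an ideal are again ideals. The space $\mathfrak r_+L(\mu)$ is stable under $Y$ and $X^*$ and lies in positive degrees, so it is 0. The ideal $\mathfrak r_-$ kills the generator of $L(\mu)$, hence all of $L(\mu)$. ∎

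Thus $\mathfrak a$ is the minimal graded Lie superalgebra with local part (3.2), and this property determines it [K1].

For $V(A,\lambda,\mathbf q)$, let $f_i$ be dual to $x_i$ and put $h_i=f_i\otimes y_i$. Then $[y_i,f_i]=h_i$ and $\alpha_k(h_i)=a_{ik}$. So $\mathfrak a$ is the derived contragredient Lie algebra of $A$.

**Lemma 3.2.** *Let $\operatorname{char}\Bbbk=0$ and $V=V(A,\lambda,\mathbf q)$. Then $\mathfrak a$ is finite dimensional if and only if $A$ is a Cartan matrix of finite type. In that case $L(-\lambda_j)$ is finite dimensional if and only if $\lambda_j$ is dominant integral.*

*Proof.* Suppose that $\mathfrak a$ is finite dimensional. For $k\ne i$, the element $y_k$ is a lowest weight vector of weight $a_{ik}$ for the $\mathfrak{sl}_2$-triple $(y_i,h_i,f_i)$. So $a_{ik}$ is a non-positive integer.

If $a_{ik}=0$ then $[y_i,y_k]=0$, and bracketing with $f_k$ gives $a_{ki}=0$. Hence $A$ is a generalized Cartan matrix, and it is of finite type by [K2, Proposition 4.9]. The remaining assertions are classical. ∎

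## §4. Proof of Theorem 1.1

### 4.1 Sketch of the proof

Put $W=X\oplus Y$ and $B=\mathfrak B(W)$. We first show that adjoining a point to $W$ produces a module $L(\mu)$, on which $X$ acts by zero. This accounts for the factor $\mathfrak B(L)$.

We then study $B$ itself by letting it act and coact on all the $L(\mu)$ at once. The coefficients of the coactions generate a Hopf subalgebra $F$ dual to $U(\mathfrak n^-)$. The actions identify the quotient of $B$ by $F$ with $U(\mathfrak n^+)$. The resulting structure is a braided version of a bicrossed product [Mj], although we make no use of that theory.

### 4.2 Adjoining points

We recall the splitting theorem [HS, Section 13.2]. For the moment let $W$ and $Z$ be any finite dimensional Yetter–Drinfeld modules over $\Gamma$. Put
$$H=\mathfrak B(W)\#\Bbbk\Gamma,\qquad M=\operatorname{ad}\mathfrak B(W)(Z)\subset\mathfrak B(W\oplus Z).$$
Then $M$ is a Yetter–Drinfeld module over $H$. The action is the adjoint one, and the coaction is $\delta=(\pi\otimes\operatorname{id})\Delta$, where $\pi$ is the projection onto $H$. Moreover
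$$\mathfrak B(W\oplus Z)\simeq\mathfrak B(M)\#\mathfrak B(W),\tag{4.1}$$
and $\mathfrak B(M)$ is the algebra of coinvariants of $\pi$.

We grade $M$ by $M_0=Z$ and $M_{d+1}=W\cdot M_d$. For $v\in W$ of degree $g_i$, the Yetter–Drinfeld condition reads
$$\delta(v\cdot m)=vm_{(-1)}\otimes m_{(0)}+g_im_{(-1)}\otimes v\cdot m_{(0)}-g_im_{(-1)}g_i^{-1}v\otimes g_i\cdot m_{(0)}.\tag{4.2}$$
Applying the counit of $\Bbbk\Gamma$ in the first factor turns $\delta$ into a $\Gamma$-linear coaction $\bar\delta:M\to\mathfrak B(W)\otimes M$. Let $D:M_d\to W\otimes M_{d-1}$ be its component. If $m$ has degree $\gamma\in\Gamma$, then (4.2) gives
$$D(v\cdot m)=v\otimes m-\gamma\cdot v\otimes g_i\cdot m+(g_i\otimes v)\cdot D(m).\tag{4.3}$$

The map $D$ is injective on $M_d$ for $d\ge1$. Indeed, the component $\Delta_{1,d}$ of the comultiplication of $\mathfrak B(W\oplus Z)$ is injective. On $M_d$ it equals $D$, because its part in $Z\otimes\mathfrak B(W)$ vanishes on coinvariants.

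Return now to $W=X\oplus Y$. Let $\Gamma$ be any abelian group containing the $g_i$, $i\in I$, such that each $\gamma\in\Gamma$ acts on $X_i\oplus Y_i$ by
$$(-1)^{|\gamma||i|}(1+n_\gamma).$$
Here $\gamma\mapsto|\gamma|\in\mathbb Z/2$ and $\gamma\mapsto n_\gamma\in\mathcal N$ are homomorphisms with $|g_i|=|i|$ and $n_{g_i}=\alpha_i$. Elements of $\mathcal N$ are extended by zero on $X$. The parity of a homogeneous vector is that of its degree.

**Lemma 4.1.** *Let $Z=\Bbbk z$ be a point of even degree $g$, whose character $\chi$ satisfies $\chi(g_i)=1$ for all $i\in I$. Then:*

*(i) $X\cdot M=0$, and $\gamma\cdot m=(-1)^{|\gamma||m|}\chi(\gamma)m$ for homogeneous $m\in M$.*

*(ii) $D(M)\subset X\otimes M$. If $f\in X^*$ acts by $(f\otimes\operatorname{id})D$, then $M\simeq L(n_g)$.*

*(iii) If $m\in M$ has degree $\gamma$, then $\delta(m)\in\gamma\otimes m+HXH\otimes M$.*

*Proof.* We prove the following by induction on $d$: the formula for $\gamma\cdot m$ holds on $M_d$, we have $D(M_d)\subset X\otimes M$, and $X\cdot M_d=0$.

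Assume the first two statements for $M_d$ and the third for $M_{d-1}$. Let $m\in M_d$ have degree $\gamma$, and let $v\in X_i\oplus Y_i$. The signs in the second term of (4.3) cancel, so
$$D(v\cdot m)=-n_\gamma(v)\otimes m+(g_i\otimes v)\cdot D(m).\tag{4.4}$$
If $v\in X$, both terms vanish. Hence $v\cdot m=0$, by the injectivity of $D$. If $v\in Y$, the right side lies in $X\otimes M$. Finally, $\gamma'\cdot(v\cdot m)=(\gamma'\cdot v)\cdot(\gamma'\cdot m)$ has the required form, because $X\cdot m=0$. This completes the induction.

Formula (4.4) is now exactly (3.1), with $\nu=n_\gamma$. So $M$ is a quotient of $M(n_g)$. Since $D$ is injective, $M$ has no non-zero stable graded subspace in positive degrees. This proves (ii).

For (iii), apply (4.2) to $y\in Y_i$ and work modulo $HXH$. By induction we get
$$\delta(y\cdot m)\equiv y\gamma\otimes m+g_i\gamma\otimes y\cdot m-\gamma y\otimes g_i\cdot m .$$
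The first and last terms cancel modulo $HXH$. ∎

Take $\Gamma=\mathbb Z^{I\sqcup J}$ and $Z=\bigoplus_j\Bbbk z_j$. By Lemma 4.1, $M\simeq L$ and the ideal $HXH$ acts by zero on $M$. Hence the braiding $m\otimes m'\mapsto m_{(-1)}\cdot m'\otimes m_{(0)}$ of $M$ is (1.2). By (4.1),
$$\mathcal H_{\mathfrak B(V)}=\mathcal H_{\mathfrak B(L)}\,\mathcal H_B.\tag{4.5}$$

### 4.3 The algebra of coefficients

The algebra $B$ does not depend on the group, so we now take $\Gamma=\mathbb Z^I\times\mathcal N$. An element $\mu\in\mathcal N$ is even and acts by $1+\mu$.

Apply Lemma 4.1 to the point of degree $\mu$ with trivial character. It makes every $L(\mu)$ a Yetter–Drinfeld module over $H$. Let $C\subset B$ be the span of the matrix coefficients of all the coactions $\bar\delta$ on the $L(\mu)$. Let $F$ be the subalgebra generated by $C$.

Brackets in $B$ are ordinary supercommutators.

**Lemma 4.2.** *$F$ is a graded Hopf subalgebra of $B$, and:*

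*(i) $\gamma\cdot c=(-1)^{|\gamma||c|}c$ for homogeneous $c\in F$, and $F_1=X$.*

*(ii) $F$ is supercommutative, and $\mathcal H_F=\mathcal H_{U(\mathfrak n^-)}$.*

*(iii) $[Y,F]\subset F$ and $F_+B=BXB$.*

*Proof.* The space $C$ is a graded subcoalgebra. Since $\bar\delta$ is $\Gamma$-linear and $\Gamma$ acts on $L(\mu)$ by signs, it acts on $C$ by signs. So $F$ is a graded Hopf subalgebra whose braiding is the super flip.

Lemma 4.1(ii) gives $F_1\subset X$. By (4.4), $D(y\cdot m_\mu)=-\mu(y)\otimes m_\mu$. As $\mu$ is arbitrary, $F_1=X$. This proves (i).

The primitive elements of $F$ lie in degree 1. Its graded dual $F^*$ is therefore generated by $X^*$, *cf.* [AS, Lemma 8.1]. So $F^*$ is supercocommutative, and $F$ is supercommutative.

By the Milnor–Moore theorem [MM], $F^*=U(P)$, where $P$ is the space of primitive elements. It is generated by $X^*$ as a Lie superalgebra, or as a restricted Lie algebra in characteristic $p$. The coaction $\bar\delta$ makes each $L(\mu)$ a right $F^*$-module, on which $X^*$ acts as in Section 3.

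An element of $P$ that kills every $L(\mu)$ vanishes on $C$. It also vanishes on $F_+^2$, so it is 0. Hence $P$ is anti-isomorphic to $\mathfrak n^-$. This proves (ii).

Write $\bar\delta(m)=\sum_ac_a\otimes m_a$, where the $m_a$ are linearly independent and of degrees $\gamma_a$. For $y\in Y_i$, formula (4.2) becomes
$$\bar\delta(y\cdot m)=\sum_a[y,c_a]\otimes m_a+\sum_a(g_i\cdot c_a)\otimes y\cdot m_a-\sum_a(g_i\cdot c_a)\,n_{\gamma_a}(y)\otimes m_a .$$
The left side and the last two sums lie in $F\otimes L(\mu)$. So $[y,c_a]\in F$, and therefore $[Y,F]\subset F$.

It follows that $F_+B$ is a two-sided ideal containing $X$. Conversely, $F_+\subset BXB$ by Lemma 4.1(iii). ∎

Let $\bar B=B/BXB$, with projection $\varpi$. It is a graded Hopf superalgebra generated by the primitive space $Y$.

**Lemma 4.3.** *$\mathcal H_B=\mathcal H_F\,\mathcal H_{\bar B}$.*

*Proof.* Let $s$ be a graded linear section of $\varpi$. Since $\bar B=B/F_+B$, the map $F\otimes\bar B\to B$, $c\otimes b\mapsto c\,s(b)$, is surjective.

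Since $\Delta(c)\in c\otimes1+F\otimes F_+$, we have
$$(\operatorname{id}\otimes\varpi)\Delta(c\,s(b))=(c\otimes1)\,(\operatorname{id}\otimes\varpi)\Delta(s(b)).$$
The component of highest degree in the second factor is $c\otimes b$. So the map is injective. ∎

### 4.4 The Lie superalgebra generated by $Y$

Let $\mathfrak l\subset B$ be the Lie superalgebra generated by $Y$. In characteristic $p$ we take the restricted Lie algebra generated by $Y$. By Lemma 4.2, $[\mathfrak l,F]\subset F$.

**Lemma 4.4.** *$\Delta(\xi)\in\xi\otimes1+F\otimes\mathfrak l$ for all $\xi\in\mathfrak l$.*

*Proof.* We first observe that
$$\gamma\cdot\xi\in(-1)^{|\gamma||\xi|}\xi+F\tag{4.6}$$
for homogeneous $\xi\in\mathfrak l$. This holds on $Y$. It is preserved by brackets, because $[\mathfrak l,F]\subset F$. It is preserved by $p$-th powers, by Jacobson's formula.

Now compute in the braided tensor product $B\otimes B$. Let $c,c'\in F$ and $\xi,\eta,\eta'\in\mathfrak l$ be homogeneous. By Lemma 4.2(i),(ii) and (4.6),
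$$[c\otimes\eta,\,c'\otimes\eta']=\pm\,cc'\otimes[\eta,\eta'],\qquad[\xi\otimes1,\,c\otimes\eta]\in\bigl([\xi,c]+cF\bigr)\otimes\eta .$$
In characteristic $p$ we also have $(c\otimes\eta)^p=c^p\otimes\eta^p$.

Thus $F\otimes\mathfrak l$ is a (restricted) Lie subsuperalgebra normalized by $\mathfrak l\otimes1$. The elements satisfying the lemma are therefore closed under brackets and, by Jacobson's formula, under $p$-th powers. They include $Y$. ∎

**Lemma 4.5.** *$\mathfrak l$ acts faithfully on $\bigoplus_\mu L(\mu)$, and $\bar B\simeq U(\mathfrak n^+)$.*

*Proof.* Let $\xi\in\mathfrak l$ be homogeneous of degree $d$, and suppose that it kills every $L(\mu)$. We show that $\xi=0$ by induction on $d$. For $d=1$ this follows from $D(\xi\cdot m_\mu)=-\mu(\xi)\otimes m_\mu$.

Let $d\ge2$. By Lemma 4.4, $\Delta_{1,d-1}(\xi)=\sum_bx_b\otimes\xi_b$, where $(x_b)$ is a basis of $X$ and $\xi_b\in\mathfrak l_{d-1}$. Consider the identity
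$$0=\delta(\xi\cdot m)=\xi_{(1)}m_{(-1)}\mathcal S(\xi_{(3)})\otimes\xi_{(2)}\cdot m_{(0)}$$
and take the part whose first factor has degree 1. There are three contributions.

- If $m_{(-1)}$ has degree 1, then $\xi_{(2)}=\xi$, which acts by zero.
- If $\xi_{(3)}$ has degree 1, then $\xi_{(2)}\in F_{d-1}\Gamma\subset HXH$ by Lemmas 4.4 and 4.2. This also acts by zero.
- If $\xi_{(1)}$ has degree 1, we obtain $\sum_bx_b\otimes\xi_b\cdot m$, after dropping the group-like factors.

So every $\xi_b$ kills every $L(\mu)$, and $\xi_b=0$ by induction. Then $\Delta_{1,d-1}(\xi)=0$. Since $B$ is a Nichols algebra, $\xi=0$.

By [MM], $\bar B=U(P)$, where $P$ is the image of $\mathfrak l$. The action of $B$ on the $L(\mu)$ factors through $\bar B$, and $\mathfrak l$ acts faithfully with image $\mathfrak n^+$. Hence $P\simeq\mathfrak l\simeq\mathfrak n^+$. ∎

*Proof of Theorem 1.1.* The formula for the Hilbert series follows from (4.5) and Lemmas 4.2, 4.3 and 4.5.

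Let $\operatorname{char}\Bbbk=0$. Each of $\mathfrak a_+$, $\mathfrak a_-$ and $L$ is generated from its part of degree 1. If one of them is infinite dimensional, it is therefore non-zero in every positive degree.

The corresponding factor of the Hilbert series then dominates $\prod_{d\ge1}(1+t^d)$ coefficientwise. For $\mathfrak a_\pm$ this is the PBW theorem. For $L$, ordered products of distinct basis vectors in a Nichols algebra of diagonal type are non-zero, and they have distinct multidegrees with respect to that basis. The coefficients of this product grow faster than any polynomial, so the GK dimension is infinite.

If all three are finite dimensional, the assertions follow from the PBW theorem and Theorem 2.4. ∎

## §5. Nichols algebras of finite GK dimension

In this section $\operatorname{char}\Bbbk=0$.

*Proof of Theorem 1.2.* Sufficiency, and the value of the GK dimension, follow from Lemma 2.1, Theorem 1.1 and Lemma 3.2.

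Conversely, assume that $\operatorname{GKdim}\mathfrak B(V)<\infty$, and let $V_i$ be a non-diagonal component. Then $\dim V_i\ge2$. By Lemma 2.2, Theorem 2.4(b) and the hypothesis, $q_{ii}$ is either 1 or a primitive cube root $\omega$.

**Step 1.** *The case $q_{ii}=\omega$ does not occur.*

Suppose that $q_{ii}=\omega$. By Theorem 2.4(c), $\dim V_i=2$. A single Jordan block has a Nichols algebra of finite GK dimension only if its eigenvalue is $\pm1$ [AAH1]. Hence $u_{ii}=1$.

So $u:=u_{ji}\ne1$ for some $j\ne i$. Choose a basis of $V_i$ with $ux=x$ and $uy=y+x$. By Lemma 2.2 we may assume that $V=V_i\oplus\Bbbk z$, where $z$ is a point of degree $g_j$. Put $b=q_{jj}$ and $e=q_{ij}q_{ji}$.

Apply Section 4.2 with $W=V_i$ and $Z=\Bbbk z$. For $v,v'\in V_i$, formula (4.3) gives
$$D(v\cdot z)=(1-eu)v\otimes z,$$
$$D(v\cdot(v'\cdot z))=(1-\omega^2eu)v\otimes v'\cdot z+\omega(1-eu)v'\otimes v\cdot z .$$
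The same formulas with $u=1$ hold for $V^{\rm d}$. The algebra $\mathfrak B(V_i)$ is the same for $V$ and $V^{\rm d}$, since $u_{ii}=1$. By (4.1), we can therefore compare $\mathfrak B(V)$ with $\mathfrak B(V^{\rm d})$ in the multidegrees $d\epsilon_i+\epsilon_j$ by comparing the dimensions of the spaces $M_d$.

*Suppose that $e=1$.* Then $\dim M_1$ is 1 for $V$ and 0 for $V^{\rm d}$. Lemma 2.3, with $\beta=\epsilon_i+\epsilon_j$, provides a new vertex $w$ labelled $\omega b$. It is joined to $x$ and $y$ by edges labelled $\omega^2$, and its product with $z$ is $b^2$.

Theorem 2.4(c) forces $\omega b=-1$. Then $b=-\omega^2$ and $b^2=\omega$, which contradicts Theorem 2.4(d).

*Suppose that $e\ne1$.* Theorem 2.4(c) gives $e=\omega^2$ and $b=-1$. In both cases $v\mapsto v\cdot z$ identifies $V_i$ with $M_1$. With this identification, $M_2$ is isomorphic to the image of
$$v\otimes v'\longmapsto(1-\omega u)v\otimes v'+\omega(1-\omega^2u)v'\otimes v .$$
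For $u=1$ this map is $(1-\omega)(v\otimes v'-v'\otimes v)$, which has rank 1. For our $u$ it sends
$$y\otimes y\mapsto\omega^2x\otimes y,\qquad x\otimes y\mapsto(1-\omega)(x\otimes y-y\otimes x)-x\otimes x,$$
so it has rank at least 2.

Lemma 2.3, with $\beta=2\epsilon_i+\epsilon_j$, provides a vertex labelled $\omega^4be^2=-\omega^2$. It is joined to $z$ by an edge labelled $e^2b^2=\omega$. This again contradicts Theorem 2.4(d).

**Step 2.** *Normalization.*

Every non-diagonal component $V_i$ now has $q_{ii}=1$. By Lemma 2.2 and Theorem 2.4(a), $q_{ik}q_{ki}=1$ for all $k$. After a twist, we may assume that $q_{ik}=q_{ki}=1$ whenever $V_i$ is non-diagonal.

**Step 3.** *Every non-diagonal component $V_i$ is a block.*

The action of the $g_k$ on $V_i$ is not semisimple. So $V_i$ has a subquotient with basis $x,y$ on which
$$g_k\cdot x=x,\qquad g_k\cdot y=y+\nu_kx,$$
where the $\nu_k$ are not all zero.

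Choose a filtration of $V$ in which this subquotient is one layer and all other layers are points. The associated graded module is of Jordan type, with $|I|=1$. By Lemma 2.2 and Theorem 1.1, its module $L$ is finite dimensional.

Consider one of its points, coming from the component $V_k$. Let $m$ generate the corresponding summand of $L$, and let $f$ be dual to $x$. By (3.1),
$$f\,(y^dm)=-d\Bigl(\nu_k+\frac{d-1}2\,\nu_i\Bigr)\,y^{d-1}m .$$
Finite dimension therefore requires
$$\nu_k+\frac{d-1}{2}\,\nu_i=0\quad\text{for some }d\ge1.\tag{5.1}$$

Every component $V_k$ with $k\ne i$ contributes a point. If $\nu_i$ were 0, then (5.1) would make all the $\nu_k$ zero. So $\nu_i\ne0$.

If $\dim V_i>2$, then $V_i$ also contributes a point, and (5.1) fails for $k=i$. So $\dim V_i=2$, and $V_i$ is a block.

**Step 4.** *Conclusion.*

Rescale the eigenvector $x_i$ of each block so that $g_i\cdot y_i=y_i+2x_i$, and split the diagonal components into points. Then $V=V(A,\lambda,\mathbf q)$ for some data. Conditions (a), (b) and (c) follow from Theorem 1.1 and Lemma 3.2. ∎

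*Proof of Corollary 1.3.* All the $q_{ki}$ equal 1, so no twist is needed in the proof above. The braiding (1.2) is the flip, and $\mathfrak B(L)$ is the symmetric algebra of $L$. Finally, every finite dimensional $\mathfrak g$-module is a sum of modules $L(-\lambda_j)$ with $\lambda_j$ dominant integral. ∎

## §6. Nichols algebras in characteristic $p$

*Proof of Theorem 1.4.* We use the following observation.

(6.1) *A homogeneous operator of non-zero degree on $L(\mu)$ that commutes with $Y$ and $X^*$ is zero.*

Indeed, if its degree is positive, its image is a stable graded subspace in positive degrees. If its degree is negative, it kills the generator.

(1) If $\mathfrak B(V)$ is finite dimensional, then so are $\mathfrak n^\pm$ and $\mathfrak B(L)$, by Theorem 1.1. Hence so is $\mathfrak a$.

Conversely, let $\mathfrak a$ be finite dimensional, and let $\xi\in\mathfrak a_\pm$ be homogeneous. Then $\operatorname{ad}\xi$ is nilpotent. So $\xi^{p^r}$ commutes with $\mathfrak a$ for large $r$, and it vanishes by (6.1).

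Now $\mathfrak n^\pm$ is spanned by the iterated $p$-th powers of a homogeneous basis of $\mathfrak a_\pm$. Hence $\mathfrak n^\pm$ and $U(\mathfrak n^\pm)$ are finite dimensional. Each $L(\mu)$ is a cyclic $U(\mathfrak n^+)$-module, so $L$ is finite dimensional too.

The first assertion now follows from Theorem 1.1. If all $q_{jl}=1$, then $\mathfrak B(L)$ is a truncated polynomial algebra of dimension $p^{\dim L}$. This gives the second assertion.

(2) Let $\mathfrak g$ be the Lie algebra of the simply connected semisimple group with Cartan matrix $A$, graded by the root lattice. Since $p>3$, it is generated by its Chevalley generators.

A non-zero graded ideal meeting the Cartan subalgebra trivially would contain a root vector $e_\beta$. It would then contain $[e_\beta,e_{-\beta}]\ne0$, which is impossible. By Lemma 3.1 and the remark following it, $\mathfrak a\simeq\mathfrak g$.

Root strings have length at most 4, so $(\operatorname{ad}e_\beta)^p=0$. By (6.1), $e_\beta^p=0$ on every $L(\mu)$. Thus $\mathfrak n^\pm=\mathfrak a_\pm$ and $\dim U(\mathfrak n^\pm)=p^{|\Phi^+|}$. The formula follows from Theorem 1.1. ∎

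When all $q_{jl}=1$, every $g_k$ acts with order dividing $p$. So $V(A,\lambda,\mathbf q)$ is a Yetter–Drinfeld module over $\Gamma=(\mathbb Z/p)^{|I|+|J|}$. For $p>3$ and $A$ of finite type, $\mathfrak B(V)\#\Bbbk\Gamma$ is then a pointed Hopf algebra of dimension
$$p^{\,\dim\mathfrak g+|J|+\dim L}.$$

## Appendix. Blocks as limits of braidings of Cartan type

Let $A$ be a Cartan matrix of finite type and let $J=\emptyset$. We bound $\mathfrak B(V)$ from above without using Sections 3 and 4.

Choose $d_i\in\{1,2,3\}$ such that $b_{ik}=d_ia_{ik}$ is symmetric. Over $\mathbb Z[q^{\pm1}]$, define an operator $u$ on the span of $x_i,y_i$ by
$$ux_i=q^{-1}x_i,\qquad uy_i=qy_i+x_i .$$
Give $x_i$ and $y_i$ the degree $g_i$, and let $g_k$ act on their span by $u^{b_{ik}}$.

At $q=1$ we get $g_k\cdot y_i=y_i+b_{ik}x_i$. This is (1.3) after rescaling $x_i$.

For $q^2\ne1$, the operator $u$ has eigenvectors $E_i^\pm$ with eigenvalues $q^{\pm1}$. The $E_i^+$ span a braiding with matrix $(q^{b_{ik}})$, and the $E_i^-$ span one with matrix $(q^{-b_{ik}})$. The square of the braiding between the two families is $q^{-b_{ik}}q^{b_{ki}}=1$. The Nichols algebra is therefore a twisted tensor product of two Nichols algebras of Cartan type $A$.

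The rank of the quantum symmetrizer can only drop under specialization. In characteristic 0, take $q$ transcendental. The two factors are then the positive parts of quantized enveloping algebras [L], and coefficientwise
$$\mathcal H_{\mathfrak B(V)}\le\prod_{\beta\in\Phi^+}\bigl(1-t^{\operatorname{ht}\beta}\bigr)^{-2}.$$

In characteristic $p>3$, take $q$ a primitive $p$-th root of 1 in characteristic 0 and reduce modulo $1-q$. Then [AS, Theorem 1.1] gives $\dim\mathfrak B(V)\le p^{2|\Phi^+|}$.

By Theorem 1.1 of the present paper, both bounds are attained.
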